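\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\lem}[1]{\medskip\noindent{\it Lemma #1}: }
\newcommand{\pf}{\smallskip\noindent{\it Proof}: }
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{\bf Optimal $G$-Structure Torsion Classes for the ${\cal M}$-Theory Dual of Thermal QCD-Like Theories at Any Order in $l_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yadav and Misra computed the $SU(3)$, $G_2$, $SU(4)$ and $Spin(7)$ torsion classes of the ${\cal O}(R^4)$-corrected ${\cal M}$-theory dual of thermal QCD-like theories. They used one choice of frame, frozen angles and a large-$N$ expansion. We remove these approximations and obtain smaller classes. Near the whole Ouyang locus, and after an arbitrarily small change of the warp factor, the six-, seven- and eight-folds carry structures whose torsion lies exactly in $W_2\oplus W_3\oplus W_5$ for $SU(3)$, $W_{14}\oplus W_{27}$ for $G_2$ and $W_{48}$ for $Spin(7)$. The argument applies to every smooth metric, so it holds at any order in $l_p$ and any $N$. For all four groups we determine exactly which sets of torsion classes can be removed locally in every real-analytic conformal class. This shows that the three classes above are optimal, and that the previously reported $SU(4)$ class is unattainable for a generic metric. In the delocalized approximation we obtain all four classes exactly, for all $r$ and $\psi$, from a linear ordinary differential equation.
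\end{abstract}

\section{Introduction}

A top-down holographic description of thermal QCD-like theories at finite coupling starts from the type IIB background of \cite{metrics} and passes to its type IIA mirror and ${\cal M}$-theory uplift \cite{MQGP}. These backgrounds have no supersymmetry, and their internal spaces have no special holonomy. They are described instead by $G$-structures and their torsion classes.

\medskip\noindent{\it Physics motivation}: After the work of \cite{NPB} at large radius, Yadav and Misra \cite{YM} included the ${\cal O}(l_p^6)$ corrections and computed the torsion classes in the infrared (IR). They found:
\begin{itemize}
\item all five $SU(3)$ classes on the six-fold $M_6$, with $W_4\sim W_5$;
\item the $G_2$ class $W_{14}\oplus W_{27}$ on the seven-fold $M_7$;
\item the $SU(4)$ class $W_2\oplus W_3\oplus W_5$ and both $Spin(7)$ classes on the eight-fold $M_8$.
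\end{itemize}
Their computation freezes the angles, is restricted to $\psi\in2\pi\mathbb Z$, and diagonalizes the metric by solving a quintic. Other values of $\psi$ lead to a septic and were left open. The $G_2$ statement is approximate. As recorded in \cite{MY}, all four $G_2$ classes are present, and two of them become negligible only in a narrow range of $r$. The later papers \cite{MY,M26} treat contact and transverse $SU(3)$ structures on a different, closed seven-fold at fixed $r$, again approximately. Since IR effects can enhance the higher-derivative terms \cite{YM}, one wants results that do not depend on a truncation.

\medskip\noindent{\it Mathematics motivation}: A metric has infinitely many compatible $G$-structures, and their torsion classes differ. The intrinsic question is how small the torsion can be made for a given metric. In a warped compactification an overall factor can be moved between the internal metric and the warp factor, so we ask this question for a conformal class.

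The four-dimensional prototype is the local existence of compatible almost K\"ahler structures, studied by Bryant and Armstrong (see \cite{AD}). That a generic metric has no compatible complex structure is also classical (see \cite{Sal}). In dimensions six to eight, the classes defined by harmonic unit spinors were identified in \cite{Iv,ACFH,MM}, and homogeneous examples were built in \cite{BMM}. We know of no earlier determination of the classes available in an arbitrary conformal class.

Our two tools have classical origins. The first is a nonlinear form of the Hartogs--Rosenthal approximation theorem on sets of measure zero \cite{HR}. The second is the comparison of dimensions of jet spaces, familiar from exterior differential systems. For $G_2$ and $Spin(7)$ the existence problem is linear, by \cite{ACFH,MM}. For $SU(3)$ and $SU(4)$ it is not.

\medskip
To state the result, let $g$ be a smooth Riemannian metric on $M_n$ and let $Z\subset M_n$ be a compact set of measure zero. Suppose that a compatible $G$-structure is given near $Z$. We say that a set of torsion classes {\it can be removed along $Z$} if the following holds for every $\epsilon>0. $ On some neighbourhood of $Z$ there are a smooth function $f$ with $|f|<\epsilon$ and a smooth $G$-structure with metric $e^{2f}g$, uniformly $\epsilon$-close to the given one, for which these classes vanish identically. Whenever the set contains $W_4$, we assume that $Z$ lies in a submanifold of codimension at least two.

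\medskip\noindent{\bf Proposition}:
\begin{enumerate}
\item On $M_6$, each of the $SU(3)$ pairs $\{W_1,W_4\}$ and $\{W_1,W_5\}$ can be removed along $Z$. The remaining torsion lies in $W_2\oplus W_3\oplus W_5$ and $W_2\oplus W_3\oplus W_4$ respectively.
\item On $M_7$, the $G_2$ pair $\{W_1,W_7\}$ can be removed along $Z$, leaving $W_{14}\oplus W_{27}$.
\item On $M_8$, the $Spin(7)$ class $W_8$ can be removed along $Z$, leaving $W_{48}$. Either one of the $SU(4)$ classes $W_4$, $W_5$ can be removed along $Z$. If $g$ is real-analytic, every point also has a neighbourhood with a $g$-compatible $SU(4)$-structure for which $W_1=0$.
\item {\it These lists are complete.} For a generic metric, a set of classes that vanishes on an open set, for any $G$-structure with a conformal metric, is contained in one of the sets listed in 1--3. For a generic metric the listed $SU(3)$, $G_2$ and $Spin(7)$ sets cannot be removed with $f=0$.
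\item If the metric coefficients depend only on $r$, there are explicit conformal factors and structures, defined for all $r$, of classes $W_2\oplus W_3\oplus W_5$ for both $SU(3)$ and $SU(4)$, $W_{14}\oplus W_{27}$ for $G_2$, and $W_{48}$ for $Spin(7)$. Arbitrary off-diagonal metric components are allowed.
\end{enumerate}
Here ``generic'' means outside a meagre set, among either smooth or real-analytic metrics. The precise spaces are given in Section {\bf 3.2}.

\subsection*{Plan of the Paper}

Section {\bf 2} reviews the backgrounds and fixes conventions. Section {\bf 3} proves two general lemmas, one for existence and one for non-existence. Section {\bf 4} lists the consequences for the physics. Section {\bf 5} treats the four groups in turn and then the delocalized limit. Section {\bf 6} summarizes the results and their limitations. One proof is deferred to Appendix {\bf A}. Lemmas 1--9 together prove the Proposition.

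\section{The Backgrounds and Their Torsion Classes - A Short Review}

The six-fold $M_6$ has coordinates $(r,\theta_{1,2},\phi_{1,2},\psi)$. Adding the ${\cal M}$-theory circle $x^{10}$ gives $M_7$, and adding the thermal circle $x^0$ gives $M_8$. We work wherever the metric is smooth and positive definite, and outside Section {\bf 5.5} we use nothing else about it. In particular it may depend on all the angles and include corrections of any order in $l_p$ and $1/N$.

Two choices of $Z$ are of interest. The first is the locus used in \cite{YM} to implement the Ouyang embedding,
\[
Z_{\rm Ouyang}=\{\theta_1=\theta_{10},\ \theta_2=\theta_{20},\ r_1\le r\le r_2\}.
\]
It has codimension two, contains all values of $\psi$, and may stretch from the IR to any ultraviolet cut-off. The second is a compact slice $r=r_0$, which contains all the angles.

\medskip\noindent{\it $SU(m)$, $m=3,4$} \cite{GH,CS}. In an adapted coframe put
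\[
z^a=e^{2a-1}+ie^{2a},\qquad J=\sum_ae^{2a-1}\wedge e^{2a},\qquad \Omega=z^1\wedge\dots\wedge z^m.
\]
The classes $W_1$, $W_4$ and $W_5$ are measured by $(dJ)^{3,0}$, $d(J^{m-1})$ and $(d\Omega)^{m,1}$ respectively. The class $W_3$ is the primitive part of $(dJ)^{2,1}$. The Nijenhuis tensor ${\cal N}^a=(dz^a)^{0,2}$ carries $W_1\oplus W_2$, and $\dim_{\mathbb R}W_1=2\binom m3$. The classes $W_1,\dots,W_4$ depend only on the underlying $U(m)$-structure.

\medskip\noindent{\it $G_2$ and $Spin(7)$} \cite{Br,Iv}. For the $G_2$ three-form $\varphi$,
\begin{equation}\label{g2}
d\varphi=\tau_0\,{*\varphi}+3\tau_1\wedge\varphi+*\tau_3,\qquad d{*\varphi}=4\tau_1\wedge{*\varphi}+\tau_2\wedge\varphi ,
\end{equation}
where $\tau_0,\tau_1,\tau_2,\tau_3$ are the classes $W_1,W_7,W_{14},W_{27}$. For the $Spin(7)$ four-form $\Psi$, the torsion is $d\Psi\in\Lambda^5=W_8\oplus W_{48}$. These two classes are called $W_1,W_2$ in \cite{YM}. We use two known facts about the Dirac operator $D$.
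\begin{itemize}
\item[(F1)] A compatible $G_2$-structure is given by a real unit spinor $\eta$, and a compatible $Spin(7)$-structure by a real unit spinor of positive chirality. At each point $D\eta$ is a linear function of the torsion. Its kernel is $W_{14}\oplus W_{27}$ and $W_{48}$ respectively \cite[Section 4]{ACFH}, \cite{MM}.
\item[(F2)] If $\hat g=e^{2f}g$, then $\hat D(e^{-(n-1)f/2}\eta)=e^{-(n+1)f/2}D\eta$ \cite{Hi}.
\end{itemize}

\noindent{\it Symbols}. The torsion is linear in the first derivatives of an adapted coframe. Changing these derivatives by $\xi\otimes S$, with $\xi$ a covector and $S\in\mathfrak{gl}(n)$, changes the torsion by a term $\sigma_\xi(S)$, the symbol. All our groups act transitively on the unit sphere, so we may take $\xi=e^1$. Then $\sigma_\xi(S)$ is the torsion computed from
\begin{equation}\label{model}
de^a=S^a{}_b\,e^1\wedge e^b,\qquad\mbox{that is,}\qquad d\omega=e^1\wedge(S\cdot\omega)
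\end{equation}
for every form $\omega$ with constant coefficients in the coframe. For a set ${\cal C}$ of classes, $\rk{\cal C}$ denotes the rank of $\sigma_\xi$ followed by projection to ${\cal C}$. Deformations within a conformal class are the coframes $e^f\exp(a)\,e$ with $a\in\mathfrak g^\perp\subset\mathfrak{so}(n)$. They correspond to $S\in\mathbb R\oplus\mathfrak g^\perp$.

\section{Solving and Obstructing the Torsion Equations}

\subsection{Exact Solutions Near a Compact Set}

Let $E,E'$ be vector bundles over an $n$-manifold. For small sections $u$ of $E$ consider
\[
F(u)=\bigl(d\,s(x,u),\ A(x,u)\nabla u+B(x,u)\bigr)\ \in\ \Gamma(\Lambda^{n-1}\oplus E').
\]
Here $s$ takes values in $(n-2)$-forms, and $s,A,B$ are smooth. Either component may be absent. The first is treated separately because it satisfies the identity $d^2=0$. Let $L$ be the linearization of $F$ at $u=0$.

\lem1 Suppose that for each $\xi\ne0$ the symbol of $L$ maps onto $(\xi\wedge\Lambda^{n-2})\oplus E'$. Let $Z$ be compact and of measure zero. If the first component is present, assume that $Z$ lies in a submanifold $Z'$ of dimension at most $n-2$. Then for every $\epsilon>0$ there is a smooth $u$ on a neighbourhood of $Z$ with $|u|<\epsilon$ and $F(u)=0$.

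\pf Fix $p>n$ and a smooth compact domain $Y$ with $Z$ in its interior. When $Z'$ is needed, take $Y$ inside a tubular neighbourhood of $Z'$. Put
\[
X=d\,W^{1,p}(Y;\Lambda^{n-2})\ \oplus\ L^p(Y;E').
\]
This is a closed subspace of $L^p$, by the Hodge--Morrey decomposition \cite{Sch}. Since $p>n$, $F$ is a $C^1$ map from a neighbourhood of $0$ in $W^{1,p}(Y;E)$ to $X$. Let $X_0\subset X$ consist of the elements that vanish near $Z$. We look for a small $u$ with $F(u)\in X_0$.

\smallskip\noindent{\bf Step 1}: {\it $X_0$ is dense in $X$.} For the second summand this holds because $Z$ is compact and null. For the first, it suffices to approximate $d\kappa$ with $\kappa$ smooth, and we may extend $\kappa$ to the whole tube. The pull-back of $d\kappa$ to $Z'$ vanishes, since its degree exceeds $\dim Z'$. The radial homotopy formula therefore gives $d\kappa=d\kappa'$ with $|\kappa'|\le C\,{\rm dist}(\cdot,Z')$ on $Y$.

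Let $\chi_t$ equal $1$ near $Z'$, vanish beyond distance $t$, and satisfy $|d\chi_t|\le C/t$. The forms $d(\chi_t\kappa')$ are uniformly bounded on $Y$, and the measure of their supports tends to zero with $t$. Hence $d((1-\chi_t)\kappa')\to d\kappa$ in $L^p(Y)$.

\smallskip\noindent{\bf Step 2}: {\it An inverse up to compact operators.} For sections $v=(v_1,v_2)$ of $\Lambda^{n-1}\oplus E'$ put
\[
Pv=LL^*v+(d^*dv_1,0).
\]
This operator is elliptic. Indeed, a vector $v$ in the kernel of its symbol is orthogonal to the image of the symbol of $L$. It also satisfies $\xi\wedge v_1=0$, so it lies in that image. Thus $v=0$.

Let ${\cal G}$ be a properly supported parametrix of $P$. Given $(\kappa,w)\in W^{1,p}(Y)\oplus L^p(Y)$, extend it to a compactly supported pair by a fixed bounded extension operator, and set $v={\cal G}(d\kappa,w)\in W^{2,p}$. Then
\[
LL^*v+(d^*dv_1,0)=(d\kappa,w)+\mbox{(smoothing)} ,
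\]
where ``smoothing'' denotes a smoothing operator applied to $(\kappa,w)$. Apply $d$ to the first component. The first component of $L$ is exact, so $\Delta\,dv_1=dd^*dv_1$ is smoothing. By ellipticity of $\Delta$, so is $dv_1$. Therefore the bounded operator $T(\kappa,w)=L^*v|_Y\in W^{1,p}(Y;E)$ satisfies
\[
LT(\kappa,w)=(d\kappa,w)+K(\kappa,w)
\]
with $K$ compact. The first term on the right maps onto $X$. Hence $LT$ has closed range of finite codimension in $X$.

\smallskip\noindent{\bf Step 3}: {\it The nonlinear equation.} By Step 1 there is a finite-dimensional $X_1\subset X_0$ with ${\rm im}(LT)+X_1=X$. The $C^1$ map
\[
(\kappa,w,c)\mapsto F(T(\kappa,w))+c,\qquad c\in X_1,
\]
has surjective derivative at the origin. By the theorem of Graves \cite{Gr}, the image of any neighbourhood of the origin is a neighbourhood of $F(0)$. By Step 1 this image meets $X_0$. We obtain $u=L^*v$, arbitrarily small in $W^{1,p}\subset C^0$, with $F(u)\in X_0$.

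\smallskip\noindent{\bf Step 4}: {\it Regularity.} The form $dv_1$ is smooth, so near $Z$
\[
F(L^*v)+(d^*dv_1,0)=\mbox{a smooth section}.
\]
This is a quasilinear second-order system for $v$. Its symbol is close to that of $P$ because $u$ is uniformly small, so it is elliptic. Its coefficients are smooth functions of $(x,v,\nabla v)$, and $v\in W^{2,p}\subset C^{1,1-n/p}$. Interior Schauder regularity and bootstrapping show that $v$, and hence $u$, is smooth. \hfill$\square$

\subsection{An Obstruction from Counting Jets}

Non-existence is a local matter, so we consider metrics on a closed ball in $\mathbb R^n$. We take them either in the Fr\'echet space of smooth tensors, or in the Banach space of tensors with a bounded holomorphic extension to a fixed larger polydisc.

Let $H\subset SO(n)$ be a closed subgroup and put $d_H=\dim SO(n)/H$. Consider $c$ scalar equations, smooth in the torsion components of an $H$-structure. Call a point of a solution {\it regular} if the symbols of the $c$ linearized equations are linearly independent there for some $\xi$. If $\rk{\cal C}\ge c$ and the classes ${\cal C}$ vanish, then every point is regular for some $c$ of the component equations.

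\lem2 If $c\ge d_H+2$, a generic metric is not conformal, near any point, to the metric of a solution that is regular at that point. If $c\ge d_H+1$, the same holds with ``equal'' in place of ``conformal''.

\pf Put $\nu=n(n+1)/2$ and $b_k=\binom{n+k}{n}$. The $k$-jets of metrics at a point $x$ form a manifold of dimension $\nu b_k$. An $H$-structure is locally given by $q=\nu+d_H$ functions $u^i$, and its metric is a smooth function of their values.

Near a regular 1-jet, choose linear coordinates with $\xi=dx^1$. After reordering, the implicit function theorem solves the equations for $\partial_1u^1,\dots,\partial_1u^c$ in terms of the rest of the 1-jet. Differentiating repeatedly, we see that the $k$-jet of a solution at $x$ is a smooth function of two pieces of data:
\begin{itemize}
\item the $k$-jets of $u^{c+1},\dots,u^q$;
\item the $k$-jets of the restrictions of $u^1,\dots,u^c$ to the hyperplane $x^1={\rm const}$.
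\end{itemize}
Adding the $k$-jet of a conformal factor, the number of parameters is at most
\[
(q-c+1)\,b_k+\frac{cn}{n+k}\,b_k\ \le\ (\nu-1)\,b_k+\frac{cn}{n+k}\,b_k\ <\ \nu b_k\qquad\mbox{for }k=cn .
\]
Countably many such neighbourhoods cover the regular 1-jets. So the $k$-jets at $x$ of metrics conformal to those of regular solutions lie in a countable union of compact sets of measure zero. This set is meagre.

Taking the $k$-jet at $x$ is a continuous open map, so the corresponding metrics also form a meagre set. Take the union of these sets over a countable dense set of points $x$. Regularity is an open condition, so this proves the first claim. For the second, omit the conformal factor from the count. \hfill$\square$

\medskip
The values we need are $d_H=7$ for $SU(3)$, $G_2$ and $Spin(7)$, together with $d_{U(3)}=6$, $d_{U(4)}=12$ and $d_{SU(4)}=13$.

\section{Lessons for the Physics - What the Torsion Classes Do and Do Not Measure}

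\begin{itemize}
\item {\it The small classes survive higher-derivative corrections.} Parts 1--3 of the Proposition do not require any correction to be small. They remain valid if IR enhancement forces one beyond ${\cal O}(l_p^6)$.

\item {\it The eleven-dimensional metric is unchanged.} We only write the internal metric as $e^{-2f}(e^{2f}g)$ and count $e^{-2f}$ as warping. Under a rescaling $W_1$ is multiplied by a function, while $W_4$, $W_5$, $W_7$ and $W_8$ shift by constant multiples of $df$. For $g$ itself, therefore, the removed $W_1$ classes still vanish and the removed one-form classes are exact.

\item {\it The rescaling is necessary.} For a generic metric this is part 4. It is also necessary in the setting of \cite{YM}. By Lemma 9, an $r$-dependent $G_2$ coframe has $W_1=W_7=0$ on an interval only if the volume density of the slices is constant there.

\item {\it Only the remaining conditions carry local information.} Every smooth conformal class is locally of $G_2$ class $W_{14}\oplus W_{27}$, so this class says nothing special about QCD-like duals. The $SU(4)$ class $W_2\oplus W_3\oplus W_5$ is a real restriction. It holds for delocalized metrics after rescaling, but a generic perturbation of the metric destroys it.
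\end{itemize}

\section{Optimal $G$-Structure Torsion Classes}

\subsection{$SU(3)$-Structure Torsion Classes of the Type IIA Six-Fold}

We compute the symbols for $m=3$ and $m=4$ together. Write $S\cdot z^a=A^a{}_bz^b+\mu^a{}_b\bar z^b$ and $\gamma=S\cdot J$. The $(1,1)$ part of $\gamma$ corresponds to the Hermitian part of $A$, and its $(2,0)$ part is $\frac i2\bar\mu^a{}_b\,z^a\wedge z^b$. In particular every real two-form $\gamma$ occurs.

Put $J'=J-e^1\wedge e^2$. Modulo $e^1$, write $\gamma=\gamma'+e^2\wedge\lambda$, where $\gamma'$ and $\lambda$ do not involve $e^1,e^2$. Then (\ref{model}) gives $dJ=e^1\wedge\gamma$ and
\begin{align}
(dJ)^{3,0}&=\tfrac12\,z^1\wedge\gamma'^{\,2,0},\label{s1}\\
dJ\wedge J^{m-2}&=e^1\wedge(\gamma'+e^2\wedge\lambda)\wedge J'^{\,m-2},\label{s4}\\
(d\Omega)^{m,1}&=\tfrac12\bigl(\tr A\ \bar z^1-\mu^1{}_b\,\bar z^b\bigr)\wedge\Omega,\label{s5}\\
{\cal N}^a&=\tfrac12\,\mu^a{}_b\,\bar z^1\wedge\bar z^b.\label{sN}
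\end{align}

\lem3 (i) The ranks are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $W_2$ & $W_3$ & $W_4,W_5$ & $W_1,W_4$ & $W_1,W_5$\\ \hline
$m=3$ & $\ge10$ & $9$ & $11$ & $7$ & $8$\\ \hline
$m=4$ & $\ge16$ & $20$ & $15$ & $13$ & $14$\\ \hline
\end{tabular}
\end{center}
(ii) Restrict to $S\in\mathbb R\oplus\mathfrak{su}(m)^\perp$. Then (\ref{s4}) maps onto $e^1\wedge\Lambda^{2m-2}$, and (\ref{s5}) maps onto $\Lambda^{m,1}$. For $m=3$, each of them is surjective in this sense jointly with (\ref{s1}).

\pf (i) The map (\ref{sN}) has real rank $2m(m-1)$. Subtracting $\dim W_1$ gives the bound for $W_2$.

The map (\ref{s1}) detects exactly $\gamma'^{\,2,0}$ and has rank $2\binom{m-1}2$. The map (\ref{s4}) detects exactly $\lambda$ and the $J'$-trace of $\gamma'$, and has rank $2m-1$. These data are independent. Variations with $A=0$ and $\mu$ symmetric have $\gamma=0$, and on them (\ref{s5}) already has full rank $2m$. So the ranks of $W_1$, $W_4$ and $W_5$ add, which gives the last three columns.

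For $W_3$, the forms $e^1\wedge\gamma$ span a space of dimension $\binom{2m-1}2$. Suppose that $(e^1\wedge\gamma)^{2,1}=\vartheta\wedge J$ with $\vartheta=\vartheta_1z^1+\vartheta'$ of type $(1,0)$. The terms containing neither $z^1$ nor $\bar z^1$ give $\vartheta'\wedge J'=0$, so $\vartheta'=0$. The terms containing both then give $\lambda=0$. The remaining terms read
\[
\tfrac12z^1\wedge\gamma'^{\,1,1}+\tfrac12\bar z^1\wedge\gamma'^{\,2,0}=\vartheta_1z^1\wedge J'.
\]
Hence $\gamma'$ is a multiple of $J'$. The kernel is one-dimensional, and $\rk W_3=\binom{2m-1}2-1$.

(ii) Now $A=(f+it)\,{\rm Id}$ with $f,t$ real, and $\mu$ is skew. The trace of $\gamma'$ is proportional to $f$, and $\lambda$ is an invertible function of $(\mu^1{}_b)_{b\ge2}$. This gives the claim for (\ref{s4}). The variables $f,t,\mu^1{}_b$ give the claim for (\ref{s5}). Neither expression involves $\mu^a{}_b$ with $a,b\ge2$. For $m=3$, the entry $\mu^2{}_3$ alone makes (\ref{s1}) surjective. \hfill$\square$

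\lem4 Parts 1 and 4 of the Proposition hold for $SU(3)$.

\pf Let $u=(f,a)$ parametrize the coframes $e^f\exp(a)\,e$, with $a\in\mathfrak{su}(3)^\perp$. Express torsion components in the deformed coframe, so that they are sections of fixed bundles. The operators
\[
F(u)=\bigl(d(J_u^2),\,W_1(u)\bigr)\qquad\mbox{and}\qquad F(u)=\bigl(W_1(u),\,W_5(u)\bigr)
\]
have the form required in Lemma 1, and Lemma 3(ii) verifies its hypothesis. This proves part 1.

The sets $\{W_2\}$, $\{W_3\}$ and $\{W_4,W_5\}$ have rank at least $9=d_{SU(3)}+2$, so Lemma 2 excludes them for a generic conformal class. A set containing none of these three lies in $\{W_1,W_4\}$ or in $\{W_1,W_5\}$. These two pairs have ranks $7=d_{U(3)}+1$ and $8=d_{SU(3)}+1$, so Lemma 2 excludes them when $f=0$. \hfill$\square$

\subsection{$G_2$-Structure Torsion Classes of the Seven-Fold}

\lem5 Parts 2 and 4 of the Proposition hold for $G_2$.

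\pf Let $\eta_0$ be the unit spinor of the given structure. Apply Lemma 1 to $F(u)=D(\eta_0+u)$, whose symbol is invertible. This gives a harmonic spinor $\eta$ near $Z$, uniformly close to $\eta_0$. Put $e^f=|\eta|^{2/(n-1)}$. By (F2), $\eta/|\eta|$ is a harmonic unit spinor for $e^{2f}g$. By (F1), its structure has $W_1=W_7=0$.

By (F1) and (F2), on conformal deformations the symbol of $\{W_1,W_7\}$ is Clifford multiplication by $\xi$, up to isomorphisms. Its rank is $8=d_{G_2}+1$, so Lemma 2 excludes $f=0$.

The $GL(7)$-orbits of $\varphi$ and $*\varphi$ are open, so $S\cdot\varphi$ and $S\cdot{*\varphi}$ each range over all forms of their degree. The symbol of $d\varphi$ thus has rank $\binom63=20$. By (\ref{g2}), $\rk W_{27}\ge20-8=12$.

The symbol of $d{*\varphi}$ has rank $\binom64=15$. If one of its values $e^1\wedge\omega$ has no $W_{14}$ part, it equals $\alpha\wedge{*\varphi}$ for a one-form $\alpha$. Then $e^1\wedge\alpha\wedge{*\varphi}=0$. This says that the cross product of $e^1$ and $\alpha$ vanishes, so $\alpha\in\mathbb Re^1$. Hence $\rk W_{14}=14$.

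Both ranks exceed $9$, and Lemma 2 excludes each of $W_{14}=0$ and $W_{27}=0$. \hfill$\square$

\subsection{$SU(4)$-Structure Torsion Classes of the Eight-Fold}

Here the ranks alone do not decide the question. The pairs $\{W_1,W_4\}$ and $\{W_1,W_5\}$ each fall one short of the threshold in Lemma 2. The missing equation comes from $d(dJ)=0$.

Write $(dJ)^{2,1}=\sum_aH_a\wedge\bar z^a$ with $H_a\in\Lambda^{2,0}$. The $(4,0)$ part of $d(dJ)=0$ is
\begin{equation}\label{Q}
\bigl(d\,(dJ)^{3,0}\bigr)^{4,0}+Q=0,\qquad Q=\sum_aH_a\wedge\overline{{\cal N}^a}.
\end{equation}
The wedge product on $\Lambda^{2,0}\mathbb C^4$ is non-degenerate. So $Q$ is a non-degenerate $SU(4)$-invariant pairing between $W_3\oplus W_4$ and $W_2\oplus W_1$. The summands are irreducible, of complex dimensions $20$ and $4$. By Schur's lemma, $Q$ pairs $W_3$ non-degenerately with $W_2$.

\lem6 Either of $W_4$, $W_5$ can be removed along $Z$, and part 4 of the Proposition holds for $SU(4)$.

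\pf For existence apply Lemma 1 to $F(u)=d(J_u^3)$ or to $F(u)=W_5(u)$, using Lemma 3(ii).

The sets $\{W_2\}$, $\{W_3\}$ and $\{W_4,W_5\}$ have rank at least $15=d_{SU(4)}+2$ and are excluded by Lemma 2. It remains to exclude $\{W_1,W_4\}$ and $\{W_1,W_5\}$.

Suppose that $W_1=0$ on an open set. Then $Q=0$ there by (\ref{Q}), and ${\cal N}\in W_2$. Since $W_2\equiv0$ is already excluded, we may choose a point with ${\cal N}\ne0$.

For $\xi=e^1$, take $\mu=0$, and take $A$ Hermitian, trace-free, non-zero and supported on $z^2,z^3,z^4$. By (\ref{s1})--(\ref{sN}) this variation leaves $W_1$, $W_4$, $W_5$ and ${\cal N}$ unchanged. It changes $dJ$ by a non-zero element $e^1\wedge\gamma'$ of $W_3$. As $\xi$ and $A$ vary, these elements span a $U(4)$-invariant real subspace of $W_3$. This subspace is all of $W_3$, which is irreducible \cite{GH}. By non-degeneracy, one such variation changes $Q$.

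For the corresponding $\xi$, the symbol of ${\rm Re}\,Q$ or of ${\rm Im}\,Q$ is therefore independent of the symbols of $W_1$, $W_4$ and $W_5$. Adding this equation raises the two ranks in Lemma 3 to $14=d_{U(4)}+2$ and $15=d_{SU(4)}+2$. Lemma 2, with $H=U(4)$ and $H=SU(4)$ respectively, excludes both pairs. \hfill$\square$

\lem7 Every real-analytic Riemannian metric in dimension eight has, near each point, a compatible $SU(4)$-structure with $W_1=0$.

\smallskip\noindent The symbol (\ref{s1}) is not surjective for $m=4$, so Lemma 1 does not apply. The proof, which again uses (\ref{Q}), is in Appendix {\bf A}.

\subsection{$Spin(7)$-Structure Torsion Classes of the Eight-Fold}

\lem8 Parts 3 and 4 of the Proposition hold for $Spin(7)$.

\pf The first two paragraphs of the proof of Lemma 5 apply to positive-chirality spinors with $n=8$. They show that $W_8$ can be removed along $Z$, and that generically $f=0$ is impossible.

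Write $\Psi=e^1\wedge\varphi+*_7\varphi$, where $\varphi$ is a $G_2$ form on the complement of $e^1$. For $S\in\mathfrak{gl}(7)$ acting on this complement, the symbol of $d\Psi$ is $e^1\wedge(S\cdot*_7\varphi)$. It has rank $\binom74=35$. Hence $\rk W_{48}\ge27$, and Lemma 2 excludes $W_{48}=0$. \hfill$\square$

\subsection{The Delocalized Limit for All $r$ and $\psi$}

In the delocalized approximation the metric coefficients depend only on $r$. Call the other coordinates $y^i$. Shifting them by functions of $r$ removes the components $G_{ri}$, which are present for $\psi\notin2\pi\mathbb Z$. In terms of the proper radial distance $\rho$,
\[
g=d\rho^2+h_{ij}(\rho)\,dy^idy^j .
\]
A rescaling by a function of $r$ preserves this form, with a new $\rho$.

For any positive matrix $h(\rho)$, define its {\it parallel coframe} $e^a=C^a{}_i\,dy^i$ by
\begin{equation}\label{ode}
\dot C=\tfrac12\,C\,h^{-1}\dot h,\qquad C^TC=h\ \mbox{ at one value of }\rho .
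\end{equation}
Both $C^TC$ and $h$ solve the linear equation $\dot Y=\frac12(\dot hh^{-1}Y+Yh^{-1}\dot h)$, so $C^TC=h$ for all $\rho$. Moreover $de^a=S^a{}_b\,d\rho\wedge e^b$, where
\[
S=\dot CC^{-1}=\tfrac12\,(C^{-1})^T\,\dot h\,C^{-1}\quad\mbox{is symmetric},\qquad \tr S=\tfrac12\,\partial_\rho\log\det h .
\]
Equation (\ref{ode}) takes the place of the quintic and the septic of \cite{YM}.

\lem9 Part 5 of the Proposition holds. For $n=7,8$, a $g$-compatible structure depending only on $r$ can have class $W_{14}\oplus W_{27}$ or $W_{48}$ only if $\det h$ is constant.

\pf Let $n=7$ or $8$. In the coframe consisting of $d\rho$ and the parallel coframe, a spinor $\eta(\rho)$ satisfies
\[
D\eta=d\rho\cdot\bigl(\dot\eta+\tfrac12(\tr S)\,\eta\bigr).
\]
A harmonic $\eta(\rho)$ of unit length therefore exists if and only if $\tr S=0$, and it is then constant. This proves the last assertion. Rescaling $g$ by $e^{2f}=(\det h)^{-1/(n-1)}$ makes $\det h$ constant, and (F1) gives the $G_2$ and $Spin(7)$ classes.

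Now let $n=2m$. Complete the square in the last coordinate:
\[
h=w^2(dy^{n-1}+{\cal A})^2+h',
\]
where ${\cal A}$ and $h'$ involve only $dy^1,\dots,dy^{n-2}$. Rescale $g$ by $e^{2f}=(\det h')^{-1/(n-2)}$, which makes $\det h'$ constant. In the rescaled metric take $e^1=d\rho$ and $e^2=w(dy^{n-1}+{\cal A})$, and let $e^3,\dots,e^n$ be the parallel coframe of $h'$.

Since $de^2$ is divisible by $d\rho$, we have $d(e^1\wedge e^2)=0$. Hence $dJ=e^1\wedge\gamma'$ with $\gamma'=S\cdot J'$. As $S$ is symmetric and trace-free, $\gamma'$ is of type $(1,1)$ and trace-free. Then (\ref{s1}) and (\ref{s4}) give $W_1=W_4=0$. \hfill$\square$

\section{Summary and Open Problems}

The table compares the classes of \cite{YM} with those obtained here.

\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
$G$ & Ref.\ \cite{YM}, delocalized & Exact, delocalized, all $r,\psi$ & Maximal sets removable\\
 & and approximate & & in every conformal class\\ \hline
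$SU(3)$ & $W_1\oplus\dots\oplus W_5$ & $W_2\oplus W_3\oplus W_5$ & $\{W_1,W_4\}$, $\{W_1,W_5\}$\\ \hline
$G_2$ & $W_{14}\oplus W_{27}$ & $W_{14}\oplus W_{27}$ & $\{W_1,W_7\}$\\ \hline
$SU(4)$ & $W_2\oplus W_3\oplus W_5$ & $W_2\oplus W_3\oplus W_5$ & $\{W_1\}$, $\{W_4\}$, $\{W_5\}$\\ \hline
$Spin(7)$ & $W_8\oplus W_{48}$ & $W_{48}$ & $\{W_8\}$\\ \hline
\end{tabular}
\end{center}

The last two columns allow a conformal rescaling. The last column is the complete local answer for real-analytic metrics. Every entry in it, except $\{W_1\}$ for $SU(4)$, also holds for smooth metrics on a neighbourhood of the whole of $Z_{\rm Ouyang}$. Those of them not involving $W_4$ also hold on a neighbourhood of a compact radial slice.

Three limitations remain.
\begin{enumerate}
\item We have not changed or extended the ${\cal O}(l_p^6)$ solution for the metric in \cite{YM}. Our results are independent of it.
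\item Beyond the delocalized limit, the structures are obtained on a neighbourhood of $Z$ whose size we do not estimate. It would be interesting to solve the nonlinear system $W_1=W_4=0$ on all of $M_6$.
\item Optimality is proved for generic metrics, and a special background can do better, as the delocalized $SU(4)$ case shows. We have not decided whether the full angle-dependent eight-fold is special in this sense. We have also counted $W_1^\pm$ and $W_2^\pm$ of $SU(3)$ as single classes, as in the table of \cite{YM}.
\end{enumerate}

\appendix
\section{Proof of Lemma 7}

Fix a point $x$ and analytic coordinates centred at $x$ and orthonormal there. An orthogonal almost complex structure is locally given by twelve functions $u$. Its 1-jets at $x$, with a fixed value, correspond bijectively to elements of $W_1\oplus\dots\oplus W_4$. Its variations are those with $A=0$ and $\mu$ skew.

Choose a unitary coframe $z^a$, analytic in the coordinates and in $u$, such that $e^1$ is everywhere proportional to $dx^1$. Write
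\[
(dJ)^{3,0}=z^1\wedge{\cal E}'+{\cal E}_0\,z^2\wedge z^3\wedge z^4 ,
\]
where the $(2,0)$-form ${\cal E}'$ involves only $z^2,z^3,z^4$. By (\ref{s1}), ${\cal E}_0$ does not contain $\partial_1u$.

\smallskip\noindent{\bf Step 1}: {\it A suitable 1-jet.} Choose a 1-jet at $x$ with $W_1=W_2=W_4=0$ and with $W_3$ component $H$, to be fixed below. At this jet ${\cal E}'$, ${\cal E}_0$ and $Q$ all vanish.

The symbol of ${\cal E}'$ in the direction $dx^1$ is bijective on the entries $\mu^a{}_b$ with $a,b\ge2$. It vanishes on the variations $\mu^1{}_b=-\mu^b{}_1=\zeta_b$. By (\ref{sN}), these variations change ${\cal N}$ by an element of $W_2$ that depends complex-linearly and injectively on $\zeta\in\mathbb C^3$. Since ${\cal N}=0$ at $x$, the resulting change of $Q$ is the pairing of this element with $H$.

Choose $H$ so that this antilinear functional of $\zeta$ is non-zero. It is then onto $\mathbb C$. The eight real equations ${\cal E}'=0$, $Q=0$ therefore have independent symbols in the direction $dx^1$. Near our jet they can be solved analytically for the $x^1$-derivatives of eight of the unknowns.

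\smallskip\noindent{\bf Step 2}: {\it Initial data.} On the hypersurface $x^1=0$, the equation ${\cal E}_0=0$ is a pair of real equations for the restriction of $u$. Its symbol in the tangential direction $e^3={\rm Re}\,z^2$ is the $z^2\wedge z^3\wedge z^4$ coefficient of $\frac12z^2\wedge\gamma^{2,0}$. This is surjective. The Cauchy--Kovalevskaya theorem gives an analytic solution on the hypersurface with the chosen tangential 1-jet at $x$.

\smallskip\noindent{\bf Step 3}: {\it Evolution.} Extend the four remaining unknowns analytically off the hypersurface, with the chosen $x^1$-derivatives at $x$. By Step 1 and Cauchy--Kovalevskaya, we can solve ${\cal E}'=0$, $Q=0$ near $x$ with the data of Step 2.

For this solution, the identity (\ref{Q}) becomes
\[
V({\cal E}_0)+\chi\,{\cal E}_0=0,
\]
where $V$ is the $(1,0)$ vector field dual to $z^1$ and $\chi$ is analytic. We have $V(x^1)\ne0$, and ${\cal E}_0=0$ on $x^1=0$. Uniqueness for the analytic Cauchy problem gives ${\cal E}_0\equiv0$. Hence $(dJ)^{3,0}=0$, and $\Omega=z^1\wedge\dots\wedge z^4$ completes the $SU(4)$-structure. \hfill$\square$

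\end{document}
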